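\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{Detecting the Chern number of any finite-range insulator via finite-time quenches in two independent chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-band insulator with hopping only along the lattice axes splits into two chains, and its Chern number is the linking number of two loops obtained from long-time quench dynamics. We remove the restrictions on the number of bands, the hopping pattern and the observation time. For $N$ bands, each chain defines a cycle in a space of dimension $4N-5$, and the two cycles link according to the Chern number. We prove that this dimension is the smallest possible, so loops in three dimensions cannot serve when $N\geq3$. Every insulator of hopping range $R$ is then mapped to two nearest-neighbor chains with $O(NR)$ orbitals, which is the optimal order for a map affine in the hoppings. The time-averaged states of the chains give the exact Chern number for every averaging time, and rings of three cells suffice. The scheme extends to higher Chern numbers and to chiral winding numbers. The Hofstadter and Haldane models serve as examples.
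\end{abstract}

\maketitle

\section{Introduction}

The Chern number fixes the Hall conductance of a two-dimensional (2D) insulator \cite{TKNN,Haldane}. In synthetic lattices, where transport is hard to measure, it is often sought in the motion that follows a quench. It appears there as a linking number of trajectories in momentum--time space \cite{Wang,Tarnowski}, as a winding on band inversion surfaces \cite{Zhang}, and as the winding number of a loop unitary, for two bands \cite{Hu} and for many \cite{Wu}. It has also been read from the vortices of measured Bloch eigenvectors \cite{Asapanna}. All these methods need dynamics on a 2D Brillouin zone.

One-dimensional systems are sometimes enough. Yang and Song showed that the Chern number of a two-band model with $\mathbf r(\bk)=\mathbf r_1(k_x)-\mathbf r_2(k_y)$ is the Gauss linking number of the loops $\mathbf r_1$ and $\mathbf r_2$ \cite{Yang}. He, Shi and Song assigned the loops to two independent chains and recovered them from quench dynamics \cite{He}. Their scheme needs two bands, hopping along the axes only, and the limit of infinite averaging time. They left multiband and three-dimensional models open. Multiband invariants have since been related to the linking of nodal manifolds \cite{Iliasov}, but these manifolds belong to the full Hamiltonian and not to separate chains.

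In this work, we extend the two-chain scheme to every noninteracting insulator with finite-range hopping. The extension has two costs: the linked objects live in more dimensions, and the chains may need more orbitals. We determine the first cost exactly and the second up to a constant factor. We also replace the long-time limit by identities that hold at any finite time.

The paper proceeds as follows. Section~\ref{sec:model} expresses the $N$-band Chern number as a linking number, and Sec.~\ref{sec:min} shows that the dimension used is minimal. Section~\ref{sec:chains} finds the two chains of a general lattice. Section~\ref{sec:dyn} gives the quench protocols. Section~\ref{sec:high} treats higher dimensions, Sec.~\ref{sec:ex} contains two examples, and Sec.~\ref{sec:sum} concludes.

\section{Model and double cycles}
\label{sec:model}

Let $h(\bk)$ be a smooth Hermitian $N\times N$ Bloch Hamiltonian, $N\geq2$, with energies measured from the Fermi level. We call it an insulator if $\det h(\bk)\neq0$ for all $\bk$. Let $p$ be the number of negative eigenvalues, $P(\bk)$ the projector on them, and $\Delta$ the distance of the spectrum from zero. The Chern number is
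\begin{equation}
c=\frac{i}{2\pi}\int \mathrm{Tr}\,P[\partial_{k_x}P,\partial_{k_y}P]\,dk_xdk_y .
\end{equation}
For $h=\mathbf r\cdot\boldsymbol\sigma$ it is the degree of $\mathbf r/|\mathbf r|$. We first assume that $h$ is separable,
\begin{equation}
h(\bk)=h_1(k_x)-h_2(k_y), \label{sep}
\end{equation}
and regard $h_1$ and $h_2$ as two chains. Neither chain needs to be gapped.

We represent each chain by part of its graph, as is customary for Hermitian matrices in the theory of the Maslov index \cite{Arnold}. Fix a unit vector $e\in\mathbb C^N$, for instance one orbital. The auxiliary space is
\begin{equation}
X=\{[v,y]:\ |v|=1,\ e^\dagger v=0,\ \mathrm{Im}\,v^\dagger y=0\},
\end{equation}
where $v,y\in\mathbb C^N$ and $[v,y]=[e^{i\theta}v,e^{i\theta}y]$. Write $y=av+\eta$ with $a$ real and $\eta\perp v$. This exhibits $X$ as an oriented real vector bundle of rank $2N-1$ over $\mathbb{CP}^{N-2}$, so $\dim X=4N-5$. Chain $\alpha=1,2$ alone defines the cycle
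\begin{equation}
\Gamma_\alpha:\ S^1\times\mathbb{CP}^{N-2}\to X,\quad (k,[v])\mapsto[v,h_\alpha(k)v], \label{cycle}
\end{equation}
of dimension $2N-3$. For $N=2$ and $v=(1,0)^T$ we have $X=\mathbb R^3$ and $(\mathbf r\cdot\boldsymbol\sigma)v=(r_z,r_x+ir_y)^T$. The cycles are then the loops of Refs.~\cite{Yang,He}.

A common point of $\Gamma_1$ and $\Gamma_2$ would give $h(\bk)v=0$, so the cycles of an insulator are disjoint. Their dimensions add up to $\dim X-1$. Both are boundaries, because $X$ retracts to $\mathbb{CP}^{N-2}$ and has no odd homology. They therefore have a linking number $\mathcal L$, the intersection number of $\Gamma_2$ with any singular chain bounded by $\Gamma_1$.

As for knots, $\mathcal L$ counts crossings. Slide $\Gamma_1$ in the $a$ direction by $\lambda>0$. For large $\lambda$ it lies in a region $a>a_0$ that misses $\Gamma_2$, and it bounds there. On the way it meets $\Gamma_2$ at the solutions of
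\begin{equation}
[h(\bk)+\lambda]v=0,\qquad e^\dagger v=0,\qquad\lambda>0 . \label{cross}
\end{equation}
Give each solution the sign of the Jacobian of the components $(a,\eta)$ of $[h+\lambda]v$ with respect to $(\lambda,\bk,[v])$. Complex coordinates carry their natural orientation, and degenerate solutions are first split by a small perturbation. If $\nu$ is the sum of the signs, then $\mathcal L=-\nu$. This fixes our overall sign, which is that of Ref.~\cite{He}.

\emph{Result 1. For every separable insulator, with any $N$ and any filling, $\mathcal L=c$.}

For nondegenerate bands, Eq.~(\ref{cross}) counts the zeros of one component of the occupied eigenvectors, as in the work of Kohmoto and Hatsugai \cite{Kohmoto,Hatsugai}. The following proof allows degeneracies. For later use we give it on a Brillouin zone $\mathbb T^{2n}$, with $e^\dagger v=0$ replaced by $v\in W$, where $W\subset\mathbb C^N$ has codimension $n<N$. We show that
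\begin{equation}
\nu=(-1)^n\,n!\,c^{(n)},\qquad c^{(n)}=\int_{\mathbb T^{2n}}\mathrm{ch}_n(P), \label{count}
\end{equation}
where $\mathrm{ch}_n$ is the Chern character of the occupied bundle. Result 1 is the case $n=1$. If $p=0$ both sides vanish, so let $p\geq1$.

The vector $[h+\lambda]v$ defines a section of the bundle $\mathbb R\oplus\mathrm{Hom}(\ell,\ell^\perp)$ over $(0,\infty)\times\mathbb T^{2n}\times\mathbb{CP}^{N-1}$, where $\ell=[v]$. Its zero set is compact, and $\nu$ is its Euler number after restriction to $\ell\subset W$. This number does not change when $h$ is deformed through insulators, so we may set $h=1-2P$. The section becomes
\begin{equation}
(\lambda-1)v+2(1-P)v .
\end{equation}
It vanishes exactly on the manifold $Z=\{\lambda=1,\ \ell\subset\mathrm{ran}\,P(\bk)\}$, a $\mathbb{CP}^{p-1}$ bundle over $\mathbb T^{2n}$.

The quantities $\lambda-1$ and $(1-P)v$ are normal coordinates to $Z$. The derivative of the section thus maps the normal space onto $\mathbb R\oplus\mathrm{Hom}(\ell,\ker P)$ and preserves orientation. Its cokernel is $Q=\mathrm{Hom}(\ell,\ell^\perp\cap\mathrm{ran}\,P)$, the tangent bundle along the fibers of $Z$. After we add a generic section of $Q$, the remaining zeros represent the Euler class $c_{p-1}(Q)$ on $Z$. The condition $\ell\subset W$ multiplies this by $\xi^n$, where $\xi$ is the hyperplane class. Hence
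\begin{equation}
\nu=\int_Z c_{p-1}(Q)\,\xi^n .
\end{equation}

By the splitting principle \cite{BottTu}, the integral along the fibers may be computed as if $\mathrm{ran}\,P$ were a sum of line bundles with first Chern classes $x_1,\dots,x_p$. The flow $v_j\mapsto e^{j\tau}v_j$ then generates a section of $Q$. It vanishes exactly at the $p$ coordinate lines, each with index $+1$, and $\xi=-x_j$ on the $j$th line. The fiber integral is $\sum_j(-x_j)^n=(-1)^nn!\,\mathrm{ch}_n$, which proves Eq.~(\ref{count}).

\section{Minimal auxiliary space}
\label{sec:min}

One might hope that a better construction would give ordinary loops in three dimensions for every $N$. We now show that no saving at all is possible.

Fix $N$ and $1\leq p\leq N-1$. A \emph{linking scheme} consists of an analytic manifold $X'$, two compact analytic manifolds $\Sigma_\alpha$, and a map $\Phi_\alpha(h_\alpha,\cdot):\Sigma_\alpha\to X'$ for every nearest-neighbor $N$-band chain $h_\alpha$. We require two properties.

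(i) $\Phi_\alpha$ is jointly continuous and subanalytic in the hopping matrices and the point of $\Sigma_\alpha$. This includes all analytic maps and all continuous semialgebraic maps.

(ii) Whenever $h_1-h_2$ is an insulator with $p$ filled bands, the two images are disjoint and have linking number $c$.

The cycles may have many components and may depend on the whole chain, not only on one momentum at a time. Equation~(\ref{cycle}) is such a scheme.

\emph{Result 2. Every linking scheme has $\dim X'\geq4N-5$. The minimal dimension is therefore exactly $4N-5$.}

The proof treats a common point of the two cycles as a message shared by the chains and counts the parameters it must carry. This viewpoint comes from communication complexity over the reals \cite{Abelson}.

It suffices to look at constant chains $h_1=A$ and $h_2=B$. Denote their images by $G_1(A)$ and $G_2(B)$. Let $\Omega$ be the set of invertible Hermitian matrices with $p$ negative eigenvalues. Let $D$ be the set of Hermitian matrices with $p-1$ negative eigenvalues and a two-dimensional kernel. The kernel has $4N-8$ real parameters and the remaining block has $(N-2)^2$, so $\dim D=N^2-4$. By (ii),
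\begin{equation}
A-B\in\Omega\ \Rightarrow\ G_1(A)\cap G_2(B)=\emptyset . \label{avoid}
\end{equation}

\emph{The images meet whenever $A-B\in D$.} Otherwise, by compactness, they would stay disjoint for all pairs of chains in a small ball around $(A,B)$. The linking number would be constant on that ball. Now add to $A-B$, on its kernel, a small multiple of the Qi-Wu-Zhang Hamiltonian $\mathbf r_m\cdot\boldsymbol\sigma$ \cite{QWZ}, where
\begin{equation}
\mathbf r_m=(\sin k_x,\ \sin k_y,\ m+2-\cos k_x-\cos k_y). \label{qwz}
\end{equation}
This term is separable. It produces insulators in the ball with $p$ filled bands, having $c=0$ for $m=1$ and $|c|=1$ for $m=-1$. This is a contradiction.

\emph{A common point can be chosen smoothly.} The pairs $(A,B)$ with $A-B\in D$ form a manifold $\mathcal D$ of dimension $2N^2-4$. Take a compact semialgebraic piece of $\mathcal D$ with nonempty interior. Over it, the triples $(A,B,x)$ with $x\in G_1(A)\cap G_2(B)$ form a compact subanalytic set. Such a set is a finite union of analytic submanifolds \cite{BM}. Their projections cover the piece, so by Sard's theorem one of the projections is a submersion at some point. This gives a smooth map $f$ on an open subset of $\mathcal D$ with
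\begin{equation}
f(A,B)\in G_1(A)\cap G_2(B).
\end{equation}

Shrink the open set so that $f$ and $(A,B)\mapsto(A,f(A,B))$ have constant rank. Let $\rho\leq\dim X'$ be the rank of $f$. A level set $\mathcal S$ of $f$ has dimension $2N^2-4-\rho$, and its projection to $A$ has constant rank. Locally the image of this projection is a submanifold $F$ of the Hermitian matrices, of some codimension $\gamma$. Fix $A\in F$. The fiber $\mathcal S_A=\{B:(A,B)\in\mathcal S\}$ has dimension
\begin{equation}
\dim\mathcal S_A=N^2-4-\rho+\gamma . \label{fiber}
\end{equation}

\emph{The fiber is small.} For $A'\in F$ and $B\in\mathcal S_A$, both $G_1(A')$ and $G_2(B)$ contain the value of $f$ on $\mathcal S$. Thus $A'-B\notin\Omega$ by Eq.~(\ref{avoid}). Let $\mathcal T$ be the tangent space of $F$ at $A$, and put $V=\ker(A-B)$. Move $A'$ along $F$ in a direction $K\in\mathcal T$. To first order, the two zero eigenvalues of $A-B$ split according to the eigenvalues of the compression $K_V$ of $K$ to $V$. If these had opposite signs, $A'-B$ would enter $\Omega$. Hence no $K_V$ is indefinite.

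Every two-dimensional space of Hermitian $2\times2$ matrices contains a nonzero traceless matrix, which is indefinite. The matrices $K_V$ therefore span at most one dimension. Let $\mathrm{Herm}(V)$ be the four-dimensional space of Hermitian matrices supported on $V$, and use the trace inner product. We have shown that
\begin{equation}
\dim[\mathcal T^\perp\cap\mathrm{Herm}(V)]\geq3,\qquad\dim\mathcal T^\perp=\gamma . \label{three}
\end{equation}

Let $\mathcal G$ be the semialgebraic set of planes $V$ obeying Eq.~(\ref{three}). Each intersection in Eq.~(\ref{three}) contains a nonzero traceless matrix, so its generic element has rank two. A matrix of rank two determines $V$ as its range. Different planes thus contribute disjoint subsets of $\mathcal T^\perp$, each of dimension at least three, and $\dim\mathcal G\leq\gamma-3$.

Once $V$ is given, $B$ has only $(N-2)^2$ free parameters. Therefore
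\begin{equation}
\dim\mathcal S_A\leq\gamma-3+(N-2)^2 .
\end{equation}
Comparison with Eq.~(\ref{fiber}) gives $\rho\geq N^2-1-(N-2)^2=4N-5$, which proves Result 2.

\section{Hidden chains of a general lattice}
\label{sec:chains}

We now drop Eq.~(\ref{sep}). A general model of hopping range $R\geq1$ is
\begin{equation}
h(\bk)=\sum_{|u_x|,|u_y|\leq R}t_{\bu}e^{i\bu\cdot\bk},\qquad t_{-\bu}=t_{\bu}^\dagger .
\end{equation}
Call a map from these models to pairs of chains an \emph{encoding} if it is affine in the $t_{\bu}$ and sends every insulator to a separable insulator with the same Chern number. The affine condition means that the chains are built directly from the hoppings, without solving the model first.

\emph{Result 3. For each $1\leq L\leq R$ there is an encoding into chains of range $L$ with $M<16NR/\sqrt L$ orbitals per cell. For $L=1$ one can take $M=N(6R+1)$. Conversely, every encoding into chains of range $L$ has}
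\begin{equation}
M^2\geq\frac{(N^2-1)(2R+1)^2}{4L+1}>\frac35\,\frac{N^2R^2}{L}. \label{lower}
\end{equation}

The construction adapts the linearization of Hermitian matrix polynomials \cite{HMV}. Coverings by monomials and dimension counts of the kind used below appear in the theory of uniform determinantal representations \cite{Boralevi}. Here we must also produce two chains and control the occupied bundle.

Call an integer vector \emph{short} if it lies along an axis and has length at most $L$. Choose a finite set $S\subset\mathbb Z^2$ that is connected by short steps, such that each hopping vector has the form
\begin{equation}
\bu=\bs'-\bs+\boldsymbol\delta,\qquad\bs,\bs'\in S,\quad\boldsymbol\delta\ \text{short}. \label{cover}
\end{equation}
Attach $N$ amplitudes $\phi_{\bs}$ to each point of $S$, and define two block matrices acting on them.

The first is $\mathcal A(\bk)$. For one vector from each nonzero pair $\pm\bu$, add $|S|\,t_{\bu}e^{i\boldsymbol\delta\cdot\bk}$ to the block $(\bs,\bs')$ and its adjoint to the block $(\bs',\bs)$. Add $|S|\,t_{\mathbf 0}$ to one diagonal block.

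The second is $\mathcal K(\bk)$. Choose a spanning tree of $S$ made of short steps, and a constant $J>0$. Each edge $(\bs,\bs')$ gives the block row
\begin{equation}
(\mathcal K\phi)_{(\bs,\bs')}=J\,[\phi_{\bs'}-e^{i(\bs'-\bs)\cdot\bk}\phi_{\bs}].
\end{equation}
The enlarged Hamiltonian is
\begin{equation}
\mathcal H(\bk)=\begin{pmatrix}\mathcal A&\mathcal K^\dagger\\ \mathcal K&0\end{pmatrix},\qquad M=N(2|S|-1). \label{big}
\end{equation}
Every term depends on $k_x$ alone or on $k_y$ alone, with range at most $L$. Thus $\mathcal H=\mathcal H_1(k_x)-\mathcal H_2(k_y)$.

The kernel of $\mathcal K$ is the range of the isometry $I:\varphi\mapsto|S|^{-1/2}(e^{i\bs\cdot\bk}\varphi)_{\bs\in S}$, and Eq.~(\ref{cover}) gives $I^\dagger\mathcal AI=h$. Splitting the first block of Eq.~(\ref{big}) into $\ker\mathcal K$ and its orthogonal complement, we get
\begin{equation}
\mathcal H\simeq\begin{pmatrix}h&b&0\\ b^\dagger&g&\mathcal K'^\dagger\\0&\mathcal K'&0\end{pmatrix},
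\end{equation}
with $\mathcal K'$ invertible. The inverse of the lower right $2\times2$ block has a vanishing upper left entry. The Schur complement of that block is therefore $h$ itself, and
\begin{equation}
\det\mathcal H=\pm\det h\,\det(\mathcal K\mathcal K^\dagger)
\end{equation}
for any $b$ and $g$. So $\mathcal H$ is an insulator exactly when $h$ is, and we can scale $b$ and $g$ to zero without closing the gap.

What remains is the direct sum of $h$ and an off-diagonal block. The negative eigenspace of that block consists of the vectors $(-\mathcal K'^\dagger(\mathcal K\mathcal K^\dagger)^{-1/2}\chi,\ \chi)$, with $\chi$ in a fixed space, and is a trivial bundle. Hence $\mathcal H$ and $h$ have the same Chern number. Block inversion also gives $\mathcal H^{-1}\to h^{-1}\oplus0$ as $J\to\infty$, so the gap of $\mathcal H$ can be brought arbitrarily close to $\Delta$.

It remains to choose $S$. With $\beta=\lceil\sqrt L\,\rceil$, take
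\begin{align}
S={}&\{(jL,i):0\leq j\leq\lfloor R/L\rfloor,\ 0\leq i<\beta\}\nonumber\\
&\cup\{(0,\beta l):|l|\leq\lceil R/\beta\rceil\}.
\end{align}
This set is connected by short steps. Dividing $u_x\geq0$ by $L$ and $u_y$ by $\beta$, with remainders, gives Eq.~(\ref{cover}). Its size satisfies $|S|\leq(R/L+1)\beta+2\lceil R/\beta\rceil\leq8R/\sqrt L$, and $|S|=3R+1$ for $L=1$. This proves the upper bounds.

For the lower bound, separable $M$-band Hamiltonians of range $L$ form a real space of dimension $(4L+1)M^2$. Traceless $N$-band models of range $R$ form one of dimension $(N^2-1)(2R+1)^2$. If Eq.~(\ref{lower}) failed, there would be a traceless $K(\bk)\not\equiv0$ such that $h$ and $h+sK$ always have the same image. We show that $sK$ can change the Chern number, which rules this out.

Choose $\bk_0$ with $K(\bk_0)\neq0$. Let $V$ be spanned by two eigenvectors of $K(\bk_0)$ with eigenvalues of opposite sign. On $V$ we have $K(\bk_0)=\kappa_0+\kappa\sigma_z$ with $\kappa>|\kappa_0|$. Put $\mathbf q=\bk-\bk_0\in[-\pi,\pi]^2$, and take $h=\mathbf r_0(\mathbf q)\cdot\boldsymbol\sigma$ on $V$ and $h=1$ on $V^\perp$. Compare $h+sK$ with
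\begin{equation}
h_s=[s\kappa_0+\mathbf r_{s\kappa}(\mathbf q)\cdot\boldsymbol\sigma]\oplus1 .
\end{equation}
With $w_j=1-\cos q_j$, Eq.~(\ref{qwz}) gives
\begin{equation}
|\mathbf r_m|^2=m^2+2(1+m)(w_x+w_y)+2w_xw_y .
\end{equation}
For small $s$, the eigenvalues of $h_s$ on $V$ thus have modulus at least $(1-|\kappa_0|/\kappa)|\mathbf r_{s\kappa}|\geq\mathrm{const}\,(|s|+|\mathbf q|)$.

Along the straight path from $h_s$ to $h+sK$, the $V$ block changes by $O(|s||\mathbf q|)$ and the other blocks by $O(|s|)$. The Schur complement on $V$ changes by $O(|s||\mathbf q|+s^2)$, which cannot close the gap for small $s\neq0$. So $h+sK$ is an insulator with $c=0$ for $s>0$ and $|c|=1$ for $s<0$. This completes the proof of Result 3.

\section{Nonequilibrium averaged state}
\label{sec:dyn}

From now on $h_1$ and $h_2$ denote the chains of a separable insulator, either given or obtained from Sec.~\ref{sec:chains}, and $N$ is their number of orbitals.

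Prepare a chain with one fermion per cell in the orbital state $v$, and let it evolve. At momentum $k$ the amplitude is
\begin{equation}
\psi_\alpha(k,t)=e^{-ih_\alpha(k)t}v .
\end{equation}
Classical wave lattices give access to this amplitude directly. With atoms, one can add an uncoupled reference orbital at zero energy, start in an equal superposition of it and $v$, and measure the momentum-resolved coherence, which is $\psi_\alpha/2$. By linearity, $N-1$ quenches determine $\psi_\alpha$ for all $v\perp e$.

Average the amplitude with an exponential weight of mean duration $T$,
\begin{equation}
\bar\psi_\alpha=\frac1T\int_0^\infty e^{-t/T}\psi_\alpha\,dt=(1+iTh_\alpha)^{-1}v , \label{avg}
\end{equation}
and form the vector
\begin{equation}
l_\alpha(k,v;T)=\frac iT\left(\frac{\bar\psi_\alpha}{|\bar\psi_\alpha|^2}-v\right).
\end{equation}
Since $\bar\psi_\alpha$ never vanishes, there are no singular momenta.

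\emph{Result 4. For every $T>0$, the two cycles $[v,l_\alpha(k,v;T)]$ with $v\perp e$ lie in $X$, are disjoint, and have linking number $c$.}

The proof uses the fact that $2(1+iTh_\alpha)^{-1}-1$ is a Cayley transform of $h_\alpha$. From $v=(1+iTh_\alpha)\bar\psi_\alpha$ we get $\mathrm{Re}\,v^\dagger\bar\psi_\alpha=|\bar\psi_\alpha|^2$. Thus $\mathrm{Im}\,v^\dagger l_\alpha=0$ and the cycles lie in $X$.

The inversion $\psi\mapsto\psi/|\psi|^2$ is injective. If $l_1=l_2$ for the same $v$, then $\bar\psi_1=\bar\psi_2$, and Eq.~(\ref{avg}) gives $[h_1(k_x)-h_2(k_y)]\bar\psi_1=0$. This is impossible in an insulator. The cycles are therefore disjoint for all $T>0$, and their linking number does not depend on $T$.

Finally, $\bar\psi_\alpha=v-iTh_\alpha v+O(T^2)$ and $|\bar\psi_\alpha|^2=1+O(T^2)$. Hence $l_\alpha\to h_\alpha v$ uniformly as $T\to0$, and Result 1 gives the value $c$.

The weight in Eq.~(\ref{avg}) has an exponential tail. One more quench per chain removes it, by means of an integrated equation of motion of the type used in Hamiltonian tomography \cite{Li}. Let $U_\alpha(k,t)=e^{-ih_\alpha(k)t}$ be the matrix of the $N$ measured amplitudes, and set
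\begin{equation}
\bar U_\alpha=\frac1T\int_0^TU_\alpha\,dt,\quad
\tilde U_\alpha=\frac2{T^2}\int_0^T(T-t)U_\alpha\,dt .
\end{equation}

\emph{Result 5. For every $T>0$,}
\begin{equation}
h_\alpha=\frac{2i}T(\bar U_\alpha-1)\,\tilde U_\alpha^{-1}. \label{exact}
\end{equation}
\emph{Suppose the chains are nearest-neighbor and $\|h_\alpha(k)\|\leq E$. Then two rings of three cells, observed up to $T=1/E$, give the exact Chern number whenever each $U_\alpha(k,t)$ is measured with a norm error at most $\varepsilon<\Delta/(40E)$.}

Integration by parts gives $h_\alpha\tilde U_\alpha=(2i/T)(\bar U_\alpha-1)$. Moreover $\tilde U_\alpha=w(Th_\alpha)$, where
\begin{equation}
w(x)=\frac{2(1-ix-e^{-ix})}{x^2}.
\end{equation}
For $|x|\leq2$ we have $\mathrm{Re}\,w\geq1-x^2/12\geq1/(1+|x|)$. For $|x|\geq2$ we have $|\mathrm{Im}\,w|\geq2(|x|-1)/x^2\geq1/|x|$. So $\tilde U_\alpha$ is invertible with $\|\tilde U_\alpha^{-1}\|\leq1+ET$, and Eq.~(\ref{exact}) follows.

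Now take $T=1/E$. Both averages have error at most $\varepsilon$, and $\varepsilon<1/20$ because $\Delta\leq2E$. The inverse of the measured $\tilde U_\alpha$ then has norm at most $4$. The Hermitian part of the estimate (\ref{exact}) differs from $h_\alpha$ by at most $4(2/T+E)\varepsilon=12E\varepsilon$.

A three-cell ring has momenta $k_j=0,\pm2\pi/3$, and a nearest-neighbor chain obeys
\begin{equation}
h_\alpha(k)=\sum_j\frac{1+2\cos(k-k_j)}3\,h_\alpha(k_j).
\end{equation}
The weights sum to one. At most one is negative, and it is at least $-1/3$, so their moduli sum to at most $5/3$. Each chain is thus known to within $20E\varepsilon$ at every $k$. Since $40E\varepsilon<\Delta$, the straight path from the true pair to the estimated pair consists of insulators. The estimated cycles therefore have linking number $c$, which proves Result 5.

The phase reference can be avoided. Density matrices evolve under the Hermitian superoperator $[h_\alpha,\cdot\,]$, and Eq.~(\ref{exact}) applies to it as well. Generalized Bloch vectors, measured for a spanning set of initial states, then give the traceless part of each chain at any finite $T$. This fixes $P$ and $c$ once the filling is known. For two bands it returns the loops $\mathbf r_\alpha$ of Ref.~\cite{He} with no long-time limit.

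\section{Higher dimensions}
\label{sec:high}

The construction (\ref{big}) works in any dimension $d$, for instance with $S$ a sufficiently large box. It adds only a trivial bundle to the occupied states. Every finite-range insulator is thereby mapped to $d$ independent nearest-neighbor chains,
\begin{equation}
h(\bk)=h_1(k_1)-\sum_{\alpha=2}^dh_\alpha(k_\alpha),
\end{equation}
each of which is determined by Eq.~(\ref{exact}).

For $d=2n$, define $X$ with $v\in W$ as in Sec.~\ref{sec:model}, adding empty orbitals if necessary so that $N>n$. Let $\Gamma_1$ be the cycle of the first chain. Let $\Gamma_2$ be the fiberwise sum $[v,\sum_{\alpha\geq2}h_\alpha v]$ of the other cycles. Both have odd dimension, and their dimensions add up to $\dim X-1=4N-4-2n$. The crossing argument and Eq.~(\ref{count}) give
\begin{equation}
\mathcal L=(-1)^{n+1}n!\,c^{(n)} .
\end{equation}

For $d=2n-1$, consider a chiral insulator with off-diagonal block $q(\bk)$. We use the standard suspension \cite{TeoKane}, which here amounts to adding one fixed chain,
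\begin{equation}
h'=h+\Lambda[\tau_z\sin\theta+\tau_x(1-\cos\theta)],\quad\Lambda>\max\|q\| .
\end{equation}
The Pauli matrices $\tau$ act on the sublattice index. This model is gapped for $\sin\theta\neq0$ because $\tau_z$ anticommutes with the other terms. It is gapped at $\theta=0,\pi$ because $q$ and $q+2\Lambda$ are invertible.

On each half of the $\theta$ circle, projection onto one sublattice trivializes the occupied bundle. The two transition functions are, up to sign, the unitary parts of $q$ and $q+2\Lambda$. The second is homotopic to a constant. Hence $c^{(n)}$ of $h'$ equals the winding number of $q$, up to an orientation sign. In particular, the winding number of a three-dimensional chiral insulator is $\pm\mathcal L/2$.

\section{Hofstadter and Haldane models}
\label{sec:ex}

The Hofstadter model at flux $2\pi/3$ \cite{Hofstadter} is separable and has three bands. With $d_j=2\cos(k_x+2\pi j/3)$ and Fermi energy $\mu$, its chains are
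\begin{align}
h_1&=\mathrm{diag}(d_0,d_1,d_2)-\mu,\nonumber\\
h_2&=-\begin{pmatrix}0&1&e^{-ik_y}\\1&0&1\\e^{ik_y}&1&0\end{pmatrix}.
\end{align}
The energies obey $\epsilon^3-6\epsilon=2\cos3k_x+2\cos k_y$, so the gaps are $(-2,1-\sqrt3)$ and $(\sqrt3-1,2)$. The cycles are three-dimensional and lie in a seven-dimensional space.

Take $e=(1,0,0)^T$ and $v\propto(0,1,z)^T$; there is no crossing with $v=(0,0,1)^T$. With $\epsilon=\mu-\lambda$, Eq.~(\ref{cross}) becomes
\begin{equation}
\epsilon=d_1+z,\quad z-z^{-1}=2\sqrt3\sin k_x,\quad 1+e^{-ik_y}z=0 .
\end{equation}
The first two equations form a Hermitian eigenvalue problem, so $z$ is real. The solutions have $k_x,k_y\in\{0,\pi\}$ and $\epsilon=-\cos k_x-\cos k_y$. Near each of them, the last expression varies as $\sqrt3\cos k_x\cos k_y\,\delta k_x+i\,\delta k_y$, so the sign of the crossing is $\cos k_x\cos k_y$.

Only crossings with $\epsilon<\mu$ count. In the lower gap there is one, of sign $+1$, and $\mathcal L=-1$. In the upper gap there are two more, each of sign $-1$, and $\mathcal L=+1$. The band Chern numbers are thus $(-1,2,-1)$, in agreement with Ref.~\cite{TKNN} up to the overall orientation convention.

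The Haldane model \cite{Haldane} has two bands but is not separable. In lattice coordinates it reads $h=h_0+(te^{i(k_x-k_y)}+\mathrm{H.c.})$, where $h_0$ is separable and nearest-neighbor and $t$ is a $2\times2$ matrix. The set $S=\{(0,0),(0,1)\}$ satisfies Eq.~(\ref{cover}) with $L=1$, and gives
\begin{equation}
\mathcal H=\begin{pmatrix}2h_0&2t^\dagger e^{-ik_x}&-Je^{-ik_y}\\2te^{ik_x}&0&J\\-Je^{ik_y}&J&0\end{pmatrix}.
\end{equation}
The Chern number throughout the insulating part of the Haldane phase diagram can therefore be measured on two independent six-orbital rings of three cells each.

\section{Summary and discussion}
\label{sec:sum}

We have shown that the Chern number of any finite-range 2D insulator is the linking number of two cycles, each obtained from quenches in a single chain, and that the relation is exact at finite times. For $N$-band chains the auxiliary space needs exactly $4N-5$ dimensions, which explains why the picture of two loops is special to two bands. Hopping off the axes costs $\Theta(NR/\sqrt L)$ orbitals in chains of range $L$.

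The results assume noninteracting, translation-invariant systems with a gap at the Fermi level. The dimension bound concerns schemes that are continuous and subanalytic on all nearest-neighbor chains, and the orbital bound concerns affine encodings. Both are proved for 2D lattices only. Their analogs in higher dimensions, and chain descriptions of $\mathbb Z_2$ invariants, are not addressed here.

\end{document}
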